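\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{problem}{\sc Problem}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{K}}

\begin{document}
\title{Solution of the Boas-Buck problem for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all orthogonal polynomials with a generating function $A(t)B(xC(t))$ in which $C$ is not linear. Together with Chihara's treatment of linear $C$, this describes the orthogonal members of the Boas-Buck class. We also solve Meixner's problem for the Askey-Wilson operator.
\end{abstract}
\maketitle

\section{Introduction and main results}

A sequence of polynomials $(p_n)_{n\geq0}$ is of Boas-Buck type \cite{BB56} if
\begin{align}\label{gf}
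\sum_{n\geq0}p_n(x)\,t^n=A(t)\,B\big(xC(t)\big),
\end{align}
where $A=1+O(t)$, $C=t+O(t^2)$ and $B(z)=\sum b_kz^k$ are complex formal power series and no $b_k$ vanishes. Throughout,
\[
Y=t/C,\qquad r_0=0,\qquad r_n=b_{n-1}/b_n\quad(n\geq1).
\]
Orthogonality is understood with respect to a regular linear functional. By Favard's theorem, it amounts to
\begin{align}\label{rec}
x\,p_n=r_{n+1}\,p_{n+1}+\beta_n\,p_n+s_{n-1}\,p_{n-1},\qquad p_{-1}=0,
\end{align}
with $s_n\neq0$ for all $n\geq0$.

\begin{problem}\label{P}
Find all sequences of orthogonal polynomials of Boas-Buck type.
\end{problem}

Section 24.7 of Ismail's monograph \cite{I05} collects open characterization problems. Castillo and Mbouna \cite{CM22} settled the two that extend the Sonin-Hahn theorem to the Askey-Wilson operator, and the related Bochner-Krall problem was solved recently in \cite{CS26}. The same section discusses Problem \ref{P} and asks for subclasses in which it can be solved; see also \cite{A90}. The answers we know of fix one ingredient in advance:
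\begin{itemize}
\item $B(z)=e^z$ (Meixner \cite{M34});
\item $C(t)=t$, the Brenke case (Chihara \cite{C68});
\item $B(z)=(1-z)^{-1}$ \cite{An03,BD09} or $B(z)=(1-z)^{-\lambda}$ \cite{D09};
\item the polynomials themselves, taken from Meixner's class \cite{KK10}.
\end{itemize}
Here $A$, $B$ and $C$ are all unknown. We do not revisit the Brenke case $Y=1$, for which we refer to \cite{C68}.

Three operations change the $p_n$ only by constant factors and a dilation of $x$. They are rescaling $t$, multiplying $r$ by a nonzero constant, and, when $A$ and $Y$ are even, multiplying $r$ by a nowhere vanishing sequence of period two. Triples $(A,C,r)$ related by these operations are called equivalent.

\begin{theorem}\label{T1}
Let $Y\neq1$. If the polynomials \eqref{gf} are orthogonal, then $(A,C,r)$ is equivalent to a triple in one of the following two lists.

\medskip
\noindent{\rm(E)} For $n\geq1$,
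\begin{gather}\label{u}
C=u^d,\qquad u=\frac1d\int_0^t\tau^{1/d-1}a(\tau)^{-1/d}\,d\tau,\qquad A=H\,Y^{-e/d},\\
r_n=\pi_n\,(dn+e)(dn+e-1)\cdots(dn+e-d+1).\nonumber
\end{gather}
Here $e\in\{0,\dots,d-1\}$, or $e=d$ and $H=1$, and the other data are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|l|l|l}
&d&a&H&\pi_n\\ \hline
\mathrm{E1}&1&1+bt+ct^2&\exp\int_0^t(\lambda+\mu\tau)\,d\tau/a(\tau)&1\\
\mathrm{E2}&1&1-t^2&(1-t)^{-1}&1+c(-1)^n\\
\mathrm{E3}&1&\sqrt{h(t)h(-t)}&h(-t)^{-1/2},\quad h=1+bt+ct^2&(-1)^n\\
\mathrm{E4}&1&(1-t^3)^{2/3}&(1-t)^{-1/3}(1-\omega^2t)^{-2/3},\quad \omega=e^{\pm2\pi i/3}&\omega^n\\
\mathrm{E5}&1&(1-t^4)^{1/2}&(1+t^2)^{-1/2}&i^n\\
\mathrm{E6}&2&(1-t)(1-ct)&(1-t)^{-j/2}(1-ct)^{-j'/2},\quad j,j'\in\{0,1\}&1\\
\mathrm{E7}&2&(1-t)^2&(1-t)^\lambda&1\\
\mathrm{E8}&3&(1-t)^2&(1-t)^{-j/3},\quad j\in\{0,1,2\}&1\\
\mathrm{E9}&4&(1-t)^2&(1-t)^{-j/2},\quad j\in\{0,1\}&1
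\end{array}
\]
with $c\neq0,1$ in {\rm E6}.

\medskip
\noindent{\rm(R)} With $Q$ a polynomial such that $Q(0)=1$, and $n\geq1$,
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l|l}
&Y&A&r_n\\ \hline
\mathrm{R1}&1+bt+t^2&Q/Y,\quad \deg Q\leq2&1\\
\mathrm{R2}&1-t^2&(1-t)^{-1}&c+c'(-1)^n\\
\mathrm{R3}&1+bt+t^2&QY^{\rho-1},\quad Q\mid1-t^2&\frac{n}{n-\rho}\\
\mathrm{R4}&1+t^2&QY^{\rho-1},\quad Q\mid1-t^2&\frac{n}{n-\rho}\ (n\text{ even}),\quad\frac{cn+c'}{n-\rho}\ (n\text{ odd})\\
\mathrm{R5}&(1-t)^2&QY^{\rho-1},\quad Q\mid 1+t&\frac{n(cn+c')}{(n-\rho)(n-\rho+1/2)}\\
\mathrm{R6}&1-t&Y^{\rho-1}&\frac{n(cn+c')}{n-\rho}\\
\mathrm{R7}&\sqrt{1-t^2}&Y^{-c}&\big(n+\mu-\mu(-1)^n\big)\frac{\Gamma((n+c-1)/2)}{\Gamma((n+c)/2)}\\
\mathrm{R8}&\sqrt{1-t^2}&(1-t)^{-1}&\big(c+c'(-1)^n\big)\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}
\end{array}
\]
where $c=1$ in {\rm R4} unless $Q$ is even.

\medskip
Conversely, every listed triple for which all $r_n$, $n\geq1$, are defined and nonzero satisfies \eqref{rec}, with $\beta_n$ and $s_n$ given by \eqref{bs} below. It therefore yields orthogonal polynomials whenever no $s_n$ vanishes.
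\end{theorem}

No base $q$ appears in the lists, so $q$-dependent families arise only in the Brenke case. Many entries are known examples.
\begin{itemize}
\item E1 is Meixner's class; the variant $e=1$ occurs in \cite{KK10}.
\item E6 contains the Stieltjes-Carlitz polynomials \cite{Ca60}, and E7 is its limit $c\to1$.
\item E8 and E9 contain the polynomials of the cubic \cite{GLV05,CF06} and quartic \cite{BV94} birth and death processes. The theorem shows that this series of elliptic examples stops at $d=4$.
\item R1 has eventually constant recurrence coefficients.
\item R3--R7 contain the Gegenbauer, generalized Gegenbauer, Jacobi, Bessel, Laguerre and generalized Hermite polynomials.
\end{itemize}
We have not met E3 and E4 elsewhere. The monic polynomials of E3 satisfy
\[
x\,\widehat p_n=\widehat p_{n+1}+(-1)^n\,b\,(n+\tfrac12)\,\widehat p_n-c\,n^2\,\widehat p_{n-1},
\]
so they have a positive orthogonality measure when $b$ is real and $c<0$.

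For the Askey-Wilson operator, with $0<q<1$, the role of $e^{xw}$ is played by the function $\mathcal{E}_q$ defined by
\begin{align}\label{Eq}
(qw^2;q^2)_\infty\,\mathcal{E}_q(x;w)=\sum_{k\geq0}\frac{q^{k^2/4}}{(q;q)_k}H_k(x|q)\,w^k,
\end{align}
where $H_k(x|q)$ are the continuous $q$-Hermite polynomials \cite[Chapter 14]{I05}. The corresponding version of Meixner's problem is also raised in \cite[Section 24.7]{I05}. The case of linear $C$ goes back to Al-Salam \cite{A95}.

\begin{theorem}\label{T2}
Let $A=1+O(t)$ and $C=t+O(t^2)$. If $A(t)\,\mathcal{E}_q(x;C(t))$ generates orthogonal polynomials, then $C=t$, and they are multiples of $H_n(x|q)$ or of $H_n(x|q^{-1})$. Both cases occur.
\end{theorem}

The proof of Theorem \ref{T1} rests on the fact that, once $A$ and $C$ are fixed, \eqref{rec} is a linear condition on $r$. If $\sum r_n\xi^n$ is rational, this condition concerns differential operators in $t$, and their monodromy leads to the list (E). If not, the Frobenius solutions of a differential equation in $\xi$ force $Y$ to be one of the functions in the list (R).

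\section{Proof of Theorem \ref{T1}}

Set $\theta=t\,d/dt$ and $\PP=\operatorname{span}\{t^{-1},1,t\}$. For a series $F$ in $t$, write $F_\omega(t)=F(\omega t)$.

\subsection*{Step 1: a linear problem}
To an arbitrary sequence $r$ we attach the operator $T$, continuous in the $t$-adic topology, defined by
\[
T(AC^k)=r_k\,AC^{k-1},\qquad k\geq0.
\]
Write $Tt^n=t^nP_n(t)$. For the sequence $r$ coming from $B$, the operator $T$ multiplies \eqref{gf} by $x$. Hence \eqref{rec} is equivalent to
\[
P_n=r_nt^{-1}+\beta_n+s_nt,\qquad n\geq0.
\]
Expanding $t^n$ in the series $AC^{n+l}$ by Lagrange's formula, we get
\begin{align}\label{P_n}
P_n=\sum_{l\geq0}r_{n+l}\,M_l(n)\,t^{l-1}AY^{1-n-l},\qquad M_l(n)=[t^l]\,\frac{C'\,Y^{n+l+1}}{A}.
\end{align}
This makes sense for complex $n$ and any function $r$ on $\{n,n+1,\dots\}$. We call $r$ a \emph{solution at $n$} if $P_n\in\PP$. The condition is linear in $r$.

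Put
\[
f=\frac{C}{\theta C}=\frac{Y}{Y-\theta Y},\qquad g=-f\,\frac{\theta A}{A},\qquad L_j(n)=[t^j](nf+g).
\]
The operator $f\theta+g$, which underlies the recursion formula of Boas and Buck \cite{BB56}, has the eigenvalue $k$ on $AC^k$. So $(f\theta+g+1)T=T(f\theta+g)$, that is,
\begin{align}\label{comm}
(nf+g+1)P_n+f\,\theta P_n=\sum_{j\geq0}L_j(n)\,t^jP_{n+j}.
\end{align}
Conversely, \eqref{comm} and $P_n=r_nt^{-1}+O(1)$ determine the $P_n$ recursively. The coefficients of $t^0$ and $t^1$ give
\begin{align}\label{bs}
\begin{split}
\beta_n&=L_1(n)\,r_{n+1}-L_1(n-1)\,r_n,\\
2s_n&=L_2(n)\,r_{n+2}-L_2(n-1)\,r_n+L_1(n)(\beta_{n+1}-\beta_n).
\end{split}
\end{align}

From now on $Y\neq1$ and $(p_n)_{n\geq0}$ is orthogonal. The converse part of the theorem will be checked as each entry appears.

\begin{lemma}\label{L1}
{\rm(i)} None of the series $AC^k$, $k=0,1,\dots$, is a polynomial.

{\rm(ii)} Let $\tilde r$ be a solution at every integer $n\geq1$, with $\tilde r_n=r_n$ for large $n$. Then $\tilde r_n=r_n$ for all $n\geq1$. If $\tilde r$ is also a solution at $0$, then either $\tilde r_0=0$ or $AY$ is a polynomial of degree at most two.
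\end{lemma}

\begin{proof}
Since $s_n\neq0$, the operator $T$ is injective on polynomials and maps them to polynomials. As $T^{k+1}(AC^k)=0$, (i) follows.

Let $K$ be the last index at which $r$ and $\tilde r$ differ. If both are solutions at $K$, then \eqref{P_n}, applied to $r-\tilde r$, shows that $AY^{1-K}$ is a polynomial of degree at most two. By (i), $K=0$.
\end{proof}

In the other direction, if $AY$ is a polynomial of degree at most two, a solution remains a solution when its value at $0$ is replaced by $0$.

\begin{lemma}\label{L2}
Suppose that, for large $n$,
\begin{align}\label{sum}
r_n=\sum_\omega\omega^n\varphi_\omega(n),
\end{align}
a finite sum with nonzero rational functions $\varphi_\omega$. Then each term is a solution wherever its values are finite, and $Y_\omega=Y$. In particular, each $\omega$ is a root of unity.
\end{lemma}

\begin{proof}
Each coefficient of $P_n$ is a finite combination of $r_n,r_{n+1},\dots$ with coefficients polynomial in $n$. The sequences $\omega^n$ are linearly independent over $\mathbb{C}(n)$, which proves the first claim.

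For one term, $P_n=\omega^nn^\delta(P+O(1/n))$ with an integer $\delta$ and $0\neq P\in\PP$. The terms of order $n^{\delta+1}$ in \eqref{comm} give $fP=f_\omega P$. Since $1/f=1-\theta Y/Y$, we get $Y_\omega=Y$.
\end{proof}

\subsection*{Step 2: the case in which $\sum r_n\xi^n$ is rational}
Here \eqref{sum} holds with polynomials $\varphi_\omega$. By Lemma \ref{L1} it holds for all $n\geq1$. Denote its right-hand side by $\tilde r_n$.

Fix one term. Let $\ell$ be the order of $\omega$, and scale $\varphi_\omega$ to be monic, of degree $d$. Since $(AC^k)_\omega=\omega^kA_\omega C^k$, the operator attached to this term is $F\mapsto\LL F_\omega$, where
\[
\LL=AC^{-1}\,\varphi_\omega(f\theta)\,A_\omega^{-1}.
\]
The term is a solution if and only if all coefficients of $\LL$, written as a polynomial in $\theta$, belong to $\PP$. The leading coefficient is $h/t$, where
\begin{align}\label{h}
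h=a\,A/A_\omega,\qquad a=f^dY,\qquad a^\ell=\prod_{j=0}^{\ell-1}h(\omega^jt).
\end{align}
The last identity holds because $a_\omega=a$. Thus $h$ is a polynomial of degree at most two.

\medskip
\emph{All terms have degree zero.} Then $\tilde r$ is periodic, so $\tilde r_0\neq0$. By Lemma \ref{L1}, $A=Q/Y$ with $\deg Q\leq2$. As $s_n\neq0$, some term has $\deg h=2$. For this term $Y=a=hQ_\omega/Q$ is rational and $Y^\ell$ is a polynomial of degree $2\ell$. So, after rescaling, $Y=1+bt+t^2$, and only $\omega=\pm1$ can occur.

The sequence $1$ is always a solution. The sequence $(-1)^n$ is one exactly when $b=0$ and $YQ/Q_{-1}$ is a polynomial, that is, when $b=0$ and $Q$ is even or $Q=1\pm it$. Up to equivalence, we obtain R1 and R2.

\medskip
\emph{Some term has degree $d\geq1$.} Put $u=C^{1/d}$. Then
\[
\theta u=d^{-1}(t/a)^{1/d},\qquad f=u\,(a/t)^{1/d}.
\]
This gives the integral in \eqref{u}. Also $h\neq1$, since $Y\neq1$.

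Call a function \emph{multiplicative} if its logarithmic derivative is rational. By \eqref{h}, $a$ is multiplicative. The kernel of $\LL$ is spanned by the functions $A_\omega C^k\log^jC$, where $k$ is a root of $\varphi_\omega$ and $j$ is less than its multiplicity. Let $\Sigma$ be the sum of the roots, set $e=(d-1)/2-\Sigma$, and define $H$ by $A=HY^{-e/d}$. Up to a constant, the Wronskian of the kernel with respect to $\theta$ is
\[
A_\omega^d\,C^{\Sigma}f^{-d(d-1)/2}=t^{-e}H_\omega^d\,(a/t)^{-(d-1)/2}.
\]
By Abel's formula, its logarithmic $\theta$-derivative is a polynomial of degree at most two divided by $h$. Hence $H$ is multiplicative, and
\begin{align}\label{H}
h\,(H_\omega)'/H_\omega\ \text{ is a polynomial of degree at most one if $d=1$ or $\omega=1$.}
\end{align}
Continuation along a closed path replaces $u$ by $\zeta u+c$, with constants $\zeta\neq0$ and $c$. There are two possibilities.

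\medskip
(a) \emph{Always $c=0$.} Then $f$ is single-valued and of moderate growth, hence rational. At a pole of $f$, the function $Y=af^{-d}$ would vanish to a positive order, so $1/f=1-\theta Y/Y$ would have a pole, which is absurd. Thus $f$ is a nonconstant polynomial, and $\theta Y/Y\to1$ at infinity. It follows that $\deg h=1+d\deg f$. Therefore $d=\deg f=1$ and, after rescaling, $Y=1-t$.

Now $\omega=1$, $h=Y^2$ and $r_n=n+e$. If $e=0$, we are in E1. Otherwise $AY$ is a polynomial by Lemma \ref{L1}, and by \eqref{H} it is a power of $Y$. Since $A$ is not a polynomial, $A=1/Y$. This is R6 with $\rho=0$.

\medskip
(b) \emph{Some $c\neq0$.} Then no power $u^\kappa$ with $\kappa\neq0$ is multiplicative. It follows that all terms of $\tilde r$ have the same $d$, $a$, $e$ and $H$. Indeed, a term of degree zero would make $Y$ multiplicative. Two different positive degrees would make $f$ multiplicative. Two values $e,e'$ would make $u^{e-e'}$ multiplicative.

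The kernel of $\LL$ is $t^{-e/d}H_\omega$ times the span $U$ of the functions $u^{dk+e}\log^ju$. As $\LL$ has rational coefficients, $u\mapsto\zeta u+c$ maps $U$ onto itself. Elements of $U$ can be singular only at $u=0$, and their images only at $u=-c/\zeta$. So they are entire, and $U$ is spanned by $d$ monomials. Being stable under the substitution, $U$ consists of the polynomials of degree less than $d$. Consequently
\[
\tilde r_n=\pi_n\prod_{j=0}^{d-1}(dn+e-j),\qquad \LL=d^{-d}\,t^{-e/d}H\,\partial_u^d\,t^{e/d}H_\omega^{-1},
\]
where $\pi$ is periodic. It vanishes nowhere, because $r_n\neq0$ for $n\geq1$.

If $\tilde r_0=0$, then $e\in\{0,\dots,d-1\}$. Otherwise $AY=HY^{1-e/d}$ is a polynomial of degree $\kappa\leq2$, which forces $e=d$ and $AY=H$. In that case $\tilde r_{-1}=0$, so the operator attached to $\tilde r$ kills $A/C=H/t$. If $\kappa\geq1$, its raising coefficient therefore vanishes at $n=\kappa-1$. Passing from $\tilde r$ to $r$ changes only $P_0$, by a multiple of $H/t$, so $s_{\kappa-1}=0$. Hence $H=1$. Conversely, when $e=d$ and $H=1$ we have $AY=1$, and the value at $0$ may be replaced by $0$.

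It remains to find $a$, $H$ and $\pi$.

\medskip
\emph{Let $d=1$.} Then $\LL=h\,\big(d/dt+e/t-(H_\omega)'/H_\omega\big)$ with $h=aH/H_\omega$. So the term is a solution if and only if $h$ is a polynomial of degree at most two and \eqref{H} holds. For $\omega=1$ this is E1.

Let $\omega\neq1$. By \eqref{H}, $H_\omega$ has at most one exponential singularity, at a double zero of $h$ or at infinity. Such a singularity would persist in $H/H_\omega=h/a$, which is algebraic. So
\[
H_\omega=\prod(1-yt)^{\lambda_y},
\]
the product being over the distinct factors $1-yt$ of $h$. Thus $a=hH_\omega/H$ involves only the factors $1-yt$ and $1-yt/\omega$. On the other hand, by \eqref{h}, $a$ has one and the same positive exponent at all $\ell$ points of the $\omega$-orbit of a zero of $h$.

If no orbit contains two distinct zeros of $h$, this forces $\omega=-1$ and $H_\omega=h^{-1/2}$, which is E3. Otherwise $\ell\leq4$ and, after rescaling, $a=(1-t^\ell)^{2/\ell}$. There are three cases.
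\begin{itemize}
\item If $\ell=2$, then $h=a=1-t^2$ and $H$ is a power of $1-t^2$. The term is equivalent to one in E1.
\item If $\ell=3$, we may take $h=(1-t)(1-\omega t)$. Comparing exponents gives $1+\lambda_1-\lambda_\omega=1+\lambda_\omega=-\lambda_1=2/3$. This is E4.
\item If $\ell=4$, we must have $h=1-t^2$ and $H_\omega=h^{-1/2}$. This is E5.
\end{itemize}
Comparing these pairs $(a,H)$, we see that only three of them admit more than one $\omega$. Two are the case $\ell=2$, with $\omega=\pm1$, and E5, with $\omega=\pm i$; in both, any combination is equivalent to a single term. The third is E3 with $h=(1+t)^2$, where $\omega=1$ is also allowed. This gives E2.

\medskip
\emph{Let $d\geq2$.} Being a quotient of two elements of $\ker\LL$, the function $u$ is meromorphic at every $t\neq0$ with $h(t)\neq0$. If $\omega\neq1$, the nonzero exponents of $a$ lie in $(0,1]$, so $u$ branches at every point of the orbit of a zero of $h$. Then $\omega=-1$, $h=a=1-t^2$ after rescaling, and $A$ is even. In this case $\varphi_\omega$ itself is a solution, and $r$ is equivalent to it. We may therefore assume that
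\[
\omega=1,\qquad a=h,\qquad \LL=d^{-d}\,G\,\partial_u^d\,G^{-1},\qquad G=t^{-e/d}H.
\]

If $H$ had an exponential singularity, the term $(h/t)(-\theta G/G)^d$ would dominate $\LL1$ there, and $\LL1$ would not be in $\PP$. So $H=\prod(1-yt)^{\gamma_y}$, over the distinct factors of $h$. If $\deg h=1$, all coefficients of $\LL$ are then bounded at infinity, and $s_n=0$. Hence $\deg h=2$.

At a zero of $h$ of multiplicity $\mu<d$, the exponents of $\LL$ are
\[
\gamma_y+j(1-\mu/d),\qquad 0\leq j<d.
\]
The coefficients of $\LL$ are holomorphic there, and the leading one vanishes to order $\mu$. So the exponents must include $0,1,\dots,d-\mu-1$. If $d-\mu\geq2$, then $d/(d-\mu)$ is an integer, which forces $\mu=2$ and $d=4$. This leaves $d=2$, or $d\in\{3,4\}$ with a double zero. The condition on the exponents gives exactly the values of $\gamma_y$ in E6--E9.

Conversely, in these cases $\LL=(h/t)(\theta^d+c_1\theta^{d-1}+\dots+c_d)$. Here $c_k$ is rational and bounded at $0$ and $\infty$, and its only poles are at the zeros of $h$, of order at most $k$. At a zero of multiplicity $\mu$, the operator $\LL$ therefore maps germs vanishing to order at least $d-\mu$ to holomorphic germs. Its kernel contains holomorphic germs of each smaller order. So $\LL$ preserves holomorphic germs, and its coefficients have no pole there. They consequently belong to $\PP$.

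\subsection*{Step 3: reduction of the remaining case}
Assume now that $R(\xi)=\sum r_n\xi^n$ is not rational. The coefficient of $t^m$ in \eqref{P_n} has the form $\sum_{l=0}^{m+1}c_{m,l}(n)\,r_{n+l}$, with polynomials $c_{m,l}$. Set
\[
\EE_m=\sum_{l=0}^{m+1}c_{m,l}(\vartheta)\,\xi^{-l},\qquad\vartheta=\xi\,d/d\xi,\qquad m\geq2.
\]
Each $\EE_mR$ is a Laurent polynomial. A series $\sum\delta_k\xi^k$ over a coset of $\mathbb{Z}$ is killed by all the $\EE_m$ if and only if $\delta$ is a solution on the whole coset.

Write $Y=1+yt^\nu+\cdots$ with $y\neq0$. The coefficient of $t^j$ in $Y^{\pm n}$ times a fixed series with constant term $1$ has degree at most $j/\nu$ in $n$, with equality if $\nu\mid j$. So for $m=3\nu-1$ all the $c_{m,l}$ have degree at most three, and the two extreme ones have degree exactly three. This $\EE_m$ is thus regular singular at $0$ and $\infty$.

Let $\EE$ generate the left ideal of $\mathbb{C}(\xi)[\vartheta]$ spanned by all the $\EE_m$. Then $\EE R$ is rational, so $\EE$ has positive order. As a right factor of $\EE_{3\nu-1}$, it is regular singular at $0$ and $\infty$. It therefore has Frobenius solutions
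\[
\sum_{k\in\rho-\mathbb{N}_0}\delta_k\xi^k,\qquad\sum_{k\in\rho'+\mathbb{N}_0}\delta'_k\xi^k,\qquad\delta_\rho=\delta'_{\rho'}=1,
\]
and all the $\EE_m$ kill them. Apply \eqref{P_n} to $\delta$ at $n=\rho$, and to $\delta'$ at $n=\rho'-l$ for $l\geq3$. We find that
\begin{align}\label{QQ}
Q=AY^{1-\rho}\qquad\text{and}\qquad\widetilde Q=C'\,Y^{\rho'+1}/A
\end{align}
are polynomials of degree at most two.

In the rest of this step $P_n$ refers to $\delta$. By descending induction on $k$, if $\delta_k\neq0$ then $AC^{k-1}$ is a combination of the $t^nP_n$ with $n=k,\dots,\rho$. Hence
\begin{align}\label{supp}
QY^{\rho-k}\ \text{ is a polynomial of degree at most $\rho-k+2$ whenever $\delta_k\neq0$.}
\end{align}
We distinguish three cases.

\medskip
\emph{The support of $\delta$ is one point.} We may take $\delta'=\delta$. Then $Q\widetilde Q=C'Y^2=Y-\theta Y$ and $P_{\rho-l}=t^{l-1}Q\,[t^l]\widetilde Q$. Thus $\deg Q+\deg\widetilde Q\leq2$. So $Y$ is a polynomial of degree at most two, and $Q$ divides $Y-\theta Y$.

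\medskip
\emph{The support is finite, with ends $\rho-J$ and $\rho$, $J\geq1$.} Again take $\delta'$ proportional to $\delta$. Then $Q\widetilde Q=C'Y^{2-J}$, and $QY^J$ is a polynomial.

If $J=1$, then $Y$ is rational and $1-\theta Y/Y$ is a polynomial, so $Y=1$.

If $J\geq2$, then $(C^{J-1})'=(J-1)t^{J-2}Q\widetilde Q$, so $Y^{1-J}$ is a polynomial. As $Y^J$ is rational, $1/Y$ is a polynomial, and its $J$th power divides $Q$. Hence $J=2$, $1/Y=1-yt$ and $Q=(1-yt)^2$. But this $Q$ does not divide $C'=1-2yt$. So this case does not occur.

\medskip
\emph{The support is infinite.} Let $j$ be the greatest common divisor of the numbers $\rho-k$ with $\delta_k\neq0$. By \eqref{supp}, $Y^j$ is rational, and in fact a polynomial of degree at most $j$. Write $Y^j=t^jF(1/t)$, with $F$ monic of degree $j$. If $\delta_k\neq0$, then
\[
t^kP_k=t^{\rho-1}Q\,\Pi\big(F(1/t)\big),
\]
where $\Pi$ is a polynomial of degree $(\rho-k)/j$.

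Unless $F(z)-F(0)=z^j$, each linear factor of $\Pi$ contributes a nonzero root of $P_k$. As $P_k$ has at most two such roots and $\deg\Pi$ is unbounded, $F(z)=z^j+F(0)$. Thus $j=\nu$ and, after rescaling,
\[
Y^\nu=1-t^\nu.
\]
Since $C'=Y^{-\nu-1}$, \eqref{QQ} shows that the zeros of $Q$ are $\nu$th roots of unity.

For $0<l<\nu$, only $\delta_\rho$ contributes to $P_{\rho-l}$, and $C'Y^2=1+O(t^\nu)$. So
\[
P_{\rho-l}=t^{l-1}Q\,[t^l]Q^{-1}.
\]
Hence $[t^l]Q^{-1}=0$ whenever $0<l<\nu$ and $l+\deg Q>2$. For $\nu\geq3$ this gives $Q=1$. Then $A$ and $Y$ are series in $t^\nu$, and \eqref{P_n} gives $s_n=0$, which is excluded. For $\nu=2$ it gives $Q\in\{1,\,1\pm t,\,1-t^2\}$.

\medskip
After rescaling $t$, only the following situations are left:
\begin{itemize}
\item[(I)] $Y=1-t$ or $Y=1+bt+t^2$, and $A=QY^{\rho-1}$ with $Q\mid Y-\theta Y$;
\item[(II)] $Y=\sqrt{1-t^2}$, and $A=Y^{-c}$ or $A=(1+t)Y^{-c-1}$.
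\end{itemize}

\subsection*{Step 4: situation (I)}
Call $\rho$ an \emph{exponent} if $A=QY^{\rho-1}$ with $Q\mid Y-\theta Y$. Note that $Y-\theta Y$ equals $1$ or $1-t^2$. There is exactly one exponent, unless $Y=(1\mp t)^2$. In that case there are two, differing by $1/2$, and we may assume $Y=(1-t)^2$. By Lemma \ref{L1}(i), no exponent is a positive integer.

For each exponent $\rho$, the sequence $1/(n-\rho)$ is a solution. Indeed, with $\widetilde Q=(Y-\theta Y)/Q$, its operator is
\[
F\mapsto t^{\rho-1}Q\int t^{-\rho-1}\widetilde Q\,F\,dt
\]
(termwise integration), and $\deg Q+\deg\widetilde Q\leq2$. If $Y=1+t^2$, then $(-1)^n/(n-\rho)$ is a solution as well. Its operator is obtained by replacing $\widetilde QF$ with $(\widetilde QF)_{-1}$, because $\widetilde QA$ is even. The sequence $1$ is always a solution.

\medskip
Let $Y=1-t$. Then $n$ is a solution too, with operator $(1-t)^2d/dt+(\rho-1)(1-t)$. The vanishing of $[t^2]P_n$ is a recurrence of order three, so for large $n$
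\[
r_n=c_1n+c_2+c_3/(n-\rho).
\]

Let $Y$ be quadratic. By Step 3, the Frobenius solutions of $\EE$ at infinity without logarithms are monomials $\xi^\rho$, where $\rho$ is an exponent. If $\EE$ had a logarithmic solution, it would have one of the form $\xi^\rho\log\xi+\sum\delta_k\xi^k$, with $k\in\rho+\mathbb{Z}$ bounded above. Extracting the coefficient of $\xi^\rho$ from each $\EE_m$ would give
\[
\partial_\rho\big(t^{-1}AY^{1-\rho}\big)+P_\rho\in\PP,
\]
with $P_\rho$ computed from $\delta$. This is impossible, since the first term is $-t^{-1}Q\log Y$ and the second is rational.

So, up to a left factor, $\EE$ is a product of distinct operators $\vartheta-\rho$. As $\EE R$ is rational, \eqref{sum} holds, and the $\varphi_\omega$ have at most simple poles, located at the exponents. By Lemma \ref{L2}, $\omega=1$, or $\omega=-1$ and $b=0$.

Subtract the solutions with poles found above. What remains has polynomial coefficients $\varphi_\omega$. These are constant, since neither (a) nor (b) of Step 2 is possible for quadratic $Y$. By \eqref{h}, the sequence $(-1)^n$ is a solution only if $b=0$ and $Q$ is even.

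\medskip
In both cases, Lemma \ref{L1} shows that for all $n\geq1$ the sequence $r$ equals a combination $\tilde r$ of the solutions just listed. It remains to impose the condition at $n=0$.

Suppose that $0$ is not an exponent and $\tilde r_0\neq0$. Then $AY=QY^\rho$ is a polynomial, although $\rho$ is not a nonnegative integer. This requires $Y=(1-t)^2$. Since $A$ is not a polynomial, $AY$ then divides $1-t^2$, so $0$ is an exponent after all. Hence $\tilde r_0=0$ whenever $0$ is not an exponent.

Suppose that $0$ is an exponent, so $AY=Q$. Every listed solution that is finite at $0$ remains a solution when its value there is replaced by $0$. If $Y=1+t^2$, the same holds for $(1-(-1)^n)/n$, as one sees by letting $\rho\to0$ in $(1-(-1)^n)/(n-\rho)$. But the sequence equal to $1/n$ for $n\geq1$ and to $0$ at $n=0$ is not a solution at $0$. For it,
\[
P_0=\frac Qt\int_0^t\Big(\widetilde Q-1+\frac{\theta Y}Y\Big)\frac{dt}t,
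\]
which contains $\log Y$.

In either case, the condition at $n=0$ is that the rational function giving $\tilde r_n$ for even $n$, multiplied by $\prod_\rho(n-\rho)$, vanish at $n=0$. The combinations satisfying this condition are, up to equivalence, exactly R3--R6.

\subsection*{Step 5: situation (II)}
Here $f=1-t^2$ and $g=g_1t-ct^2$, with $g_1=0$ or $g_1=-1$, respectively. Equation \eqref{comm} with $P_n=r_nt^{-1}+\beta_n+s_nt$ is equivalent to
\begin{align}
\beta_n&=g_1(r_{n+1}-r_n),\nonumber\\
2s_n&=g_1(\beta_{n+1}-\beta_n)+(n+c-1)\,r_n-(n+c)\,r_{n+2},\label{e1}\\
(n+c)(\beta_{n+2}-\beta_n)&=g_1(s_{n+1}-s_n),\label{e2}\\
(n+c)\,s_{n+2}&=(n+c+1)\,s_n,\label{e3}
\end{align}
for $n\geq0$. Since $s_n\neq0$, \eqref{e3} shows that $n+c\neq0$.

Let $g_1=0$. By \eqref{e3}, $s_n$ is $\Gamma((n+c+1)/2)/\Gamma((n+c)/2)$ times a sequence of period two. Set $z_n=(n+c-1)r_n/s_n$. Then \eqref{e1} becomes $z_{n+2}=z_n-2$, and $z_0=0$. This is R7, up to equivalence.

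Let $g_1=-1$ and put $w_n=s_n+r_{n+1}$. Then \eqref{e1} reads
\[
2w_n=(n+c)\,r_n-(n+c-1)\,r_{n+2}.
\]
Using this at $n$ and $n+1$, we find that the left side of \eqref{e2} is $r_{n+2}-r_{n+1}+2(w_{n+1}-w_n)$. The right side is $r_{n+2}-r_{n+1}-(w_{n+1}-w_n)$. So \eqref{e2} says that $w_n$ is a constant $w$. Then \eqref{e3} becomes
\[
w=(n+c+1)\,r_{n+1}-(n+c)\,r_{n+3}=2w.
\]
The system is therefore equivalent to
\[
s_n=-r_{n+1},\qquad(n+c-1)\,r_{n+2}=(n+c)\,r_n.
\]
As $r_0=0\neq r_2$, we must have $c=1$, which is R8. This completes the proof of Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

Let $E(x;w)$ be the series \eqref{Eq}. Absorbing the infinite product into $A$, we may assume that the generating function is $A(t)E(x;C(t))$. The recurrence $2xH_k=H_{k+1}+(1-q^k)H_{k-1}$ gives
\[
2q^{-1/4}x\,E(x;w)=w^{-1}\big(E(x;q^{-1/2}w)-(1-w^2)\,E(x;q^{1/2}w)\big).
\]
Define series $\sigma_\pm$ by $C\circ\sigma_\pm=q^{\pm1/2}C$. On the generating function, multiplication by $2q^{-1/4}x$ acts as the operator $t^n\mapsto t^nP_n$, where
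\[
P_n=U_-\,(\sigma_-/t)^n+U_+\,(\sigma_+/t)^n,\qquad
U_-=\frac{A}{C\cdot(A\circ\sigma_-)},\qquad U_+=\frac{(C^2-1)A}{C\cdot(A\circ\sigma_+)}.
\]
Orthogonality requires $P_n\in\PP$ for all $n\geq0$.

Each coefficient of $U_\pm(\sigma_\pm/t)^n$ is $q^{\pm n/2}$ times a polynomial in $n$. So the two summands lie in $\PP$ separately. The powers of a nonconstant series are linearly independent, and $\dim\PP=3$. Hence $\sigma_\pm=q^{\pm1/2}t$, and therefore $C=t$.

Put $h(t)=A(t)/A(q^{-1/2}t)$. Then
\[
tP_n=q^{-n/2}\,h(t)-q^{n/2}\,\frac{1-t^2}{h(q^{1/2}t)}.
\]
Both $h(t)$ and $(1-t^2)/h(q^{1/2}t)$ must be polynomials, and one of them must have degree two, since $s_n\neq0$. So $h=1$ or $h=1-t^2/q$, and each choice determines a series $A$. In both cases $\beta_n=0$. The product $r_ns_{n-1}$ of the coefficients in \eqref{rec} equals $(1-q^n)/4$ in the first case and $(1-q^{-n})/4$ in the second. These are the monic recurrence coefficients of $H_n(x|q)$ and $H_n(x|q^{-1})$. \qed

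\end{document}
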